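# Reflection Hopf algebras of dimension sixteen and the classification of dual reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraro, Kirkman, Moore and Won tested the nontrivial semisimple Hopf algebras of dimension sixteen for the reflection property on quadratic regular algebras of dimension two or three. We settle the question for all noetherian Artin–Schelter regular domains generated in degree one. Exactly 23 of the 39 semisimple Hopf algebras of dimension sixteen are reflection Hopf algebras. For the noncommutative ones, every reflection action comes from one in dimension two or three. To treat the commutative ones we classify the dual reflection groups of every order. For noetherian domains, this proves the binomial conjecture of Buzaglo and Rogalski. We also prove the degree conjecture of Ferraro, Kirkman, Moore and Won in all these cases.

## 1. Introduction

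We work over $\mathbb C$. A *reflection action* is a homogeneous, inner-faithful action of a semisimple Hopf algebra $H$ on a noetherian Artin–Schelter (AS) regular domain $A$, generated in degree one, such that $A^H$ is AS regular. If such an action exists, $H$ is a *reflection Hopf algebra*. A finite group $G$ is a *dual reflection group* if $(\mathbb CG)^*$ is a reflection Hopf algebra [KKZ3]. We assume nothing about the dimension, relations or Hilbert series of $A$.

There are 39 semisimple Hopf algebras of dimension sixteen: fourteen group algebras, nine duals of nonabelian group algebras, and Kashina's algebras #1–#16 [Ka].

### Previous results

* Ferraro, Kirkman, Moore and Won [FKMW] studied actions of #1–#16 on quadratic algebras generated by a smallest inner-faithful module. They found reflection actions for #1, 2, 5, 6, 12, 14, 15, 16. For the other eight they found none, but their calculations do not exclude other algebras $A$.
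* They conjectured that the product of the degrees of the minimal generators of $A^H$ is at most $\dim H$. Kirkman, Won and Zhang [KWZ, Proposition 1.8] proved equality when $A\#H$ is prime, $A$ has Hilbert series $(1-t)^{-n}$, and $A^H$ has the Hilbert series of a polynomial ring on its minimal generators.
* Dual reflection groups were classified for algebras of dimension two by Crawford [Cr1], and of dimension three by Buzaglo and Rogalski [BR]. Two groups of order sixteen were realized in dimension four in [GKMV]. Building on [GV, De], Crawford [Cr2] constructed dual reflection groups from set-theoretic solutions of the Yang–Baxter equation.
* Buzaglo and Rogalski conjectured that if $H=(\mathbb CG)^*$ and $(A^H)_1=0$, then $A$ has binomial relations. They proved this for nonabelian $G$ in dimension three.

### New results

**Theorem A.** *Exactly 23 semisimple Hopf algebras of dimension sixteen are reflection Hopf algebras. They are the five abelian group algebras and those in the middle column below.*

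| | Reflection Hopf algebra | No reflection action on any $A$ |
|---|---|---|
| Kashina's list | #1, 2, 5, 6, 12, 14, 15, 16 | #3, 4, 7, 8, 9, 10, 11, 13 |
| $\mathbb CG$ | $D_8\times C_2$, $Q_8\times C_2$, $G(4,2,2)$, $D_{16}$, $Q_{16}$ | $M_{16}$, $SD_{16}$, $C_4\rtimes C_4$, $C_2^2\rtimes C_4$ |
| $(\mathbb CG)^*$ | $D_8\times C_2$, $M_{16}$, $SD_{16}$, $C_4\rtimes C_4$, $C_2^2\rtimes C_4$ | $Q_8\times C_2$, $G(4,2,2)$, $D_{16}$, $Q_{16}$ |

Here $M_{16}$ is the modular group and $SD_{16}$ is the semidihedral group. The new content is the right-hand column.

Let $V$ be the $H$-stable complement of $(A^H)_1$ in $A_1$. Write $h_M$ for the Hilbert series of $M$, and put $[d]=1+t+\dots+t^{d-1}$.

**Theorem B.** *Consider a reflection action of a noncommutative $H$ of dimension sixteen. The subalgebra $A'$ generated by $V$ is quadratic and AS regular of dimension two or three. The action on $A'$ is a reflection action, and multiplication $A'\otimes_{A'^H}A^H\to A$ is bijective. Moreover $h_A/h_{A^H}=\prod[d_i]$, where $(d_i)$ is*

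* $(2,2,4)$ *for #1, 2, 6, 14, 15, $D_8\times C_2$ and $Q_8\times C_2$;*
* $(4,4)$ *for #5 and $G(4,2,2)$;*
* $(2,8)$ *for #12, 16, $D_{16}$ and $Q_{16}$.*

For integers $d_1,\dots,d_r\ge2$, put $T=\prod\mathbb Z/d_i$. Let $\Pi\le S_r$ be the group of permutations preserving $(d_1,\dots,d_r)$. Then $T\rtimes\Pi$ acts on $T$ by affine maps.

**Theorem C.** *Let $G$ be any finite group.*

1. *$G$ is a dual reflection group if and only if it is isomorphic to a subgroup of some $T\rtimes\Pi$ that acts simply transitively on $T$. For a given reflection action of $H=(\mathbb CG)^*$, one can take $r=\dim V$ and $\prod[d_i]=h_A/h_{A^H}$.*
2. *If in such an action $(A^H)_1=0$, then $A$ is a twisted monoid algebra of the structure monoid of a finite nondegenerate involutive set-theoretic solution of the Yang–Baxter equation. In particular, $A$ is defined by $\binom r2$ quadratic binomial relations, and $A^H$ is a skew polynomial ring.*

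This is a converse to Crawford's construction. It proves the Buzaglo–Rogalski conjecture for noetherian domains of every dimension.

**Corollary D.** *Suppose $H$ has dimension sixteen, or is commutative of any dimension. For every reflection action, the product of the degrees of the minimal homogeneous generators of $A^H$ divides $\dim H$.*

The product can be a proper divisor [KWZ, Example 1.2(2)]. We do not settle the degree conjecture for arbitrary $H$.

## 2. General tools

Fix a reflection action of an arbitrary semisimple $H$, and put $B=A^H$.

### 2.1. Notation and basic facts

We use three known facts.

* $B$ is noetherian, and $A$ is a finitely generated free $B$-module on each side [KKZ1, Lemma 1.10], [KKZ3, Lemma 3.3].
* If a noetherian AS regular algebra is free over its invariant ring, that ring has finite global dimension and hence is AS regular [KKZ1, Lemmas 1.10, 1.11].
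* Inner-faithfulness means that every simple $H$-module occurs in a tensor power of $V$ [FKMW, Theorem 2.4].

Unless stated otherwise, modules over $A$ or $B$ are finitely generated graded right modules. *Independent* means right linearly independent over $B$. The sign $\doteq$ means equality up to a nonzero scalar. "By symmetry" refers to the reflection action of $H^{\rm cop}$ on $A^{\rm op}$.

Let $E:A\to B$ be the projection onto the invariants. Let $A^W$ be the isotypic component of a simple $H$-module $W$. Put
$$C=A/AB_+,\qquad p(t)=h_C=h_A/h_B,\qquad N=\deg p.$$
Then $A\cong C\otimes B$ as graded $H$-modules and right $B$-modules. Also
$$C_1\cong V,\qquad C_{i+1}\text{ is a quotient of }A_1\otimes C_i. \tag{2.1}$$

Write $[M]\in K_0(H)((t))$ for the class of a graded $H$-module, and put $\mathbf c(t)=[C]$. The *exponents* of $W$ are the degrees in which it occurs in $C$, counted with multiplicity. They are the degrees of a basis of the free $B$-module $\operatorname{Hom}_H(W,A)$. Let $\omega(W)$ be their sum, and extend $\omega$ additively to all $H$-modules.

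A *character* is a one-dimensional $H$-module. The characters form a group $\Gamma$, and those occurring in $A$ form a subgroup. If $\gamma$ occurs, multiplication by a nonzero element of $A^{\gamma^{-1}}$ embeds $A^\gamma$ in $B$. Hence, as in [KZ, Lemma 1.5],
$$A^\gamma=u_\gamma B=Bu_\gamma$$
for a homogeneous element $u_\gamma$. Call $\ell(\gamma)=\deg u_\gamma$ the *length* of $\gamma$; it is subadditive. The element $f_\gamma=u_\gamma u_{\gamma^{-1}}$ is normal in $B$, and
$$u_\gamma A\cap B=f_\gamma B,\qquad Au_\gamma\cap B=Bf_{\gamma^{-1}}.$$

The next lemma is essentially known; compare [KKZ3, KZ].

**Lemma 2.1.** *The polynomial $p$ is a product of cyclotomic polynomials. The module $\delta=C_N$ is a character, and $C_{N-i}\cong\delta\otimes C_i^*$ for all $i$.*

*Proof.* Both $1/h_A$ and $q=1/h_B=p/h_A$ are integer polynomials with constant term one. Since $B$ has polynomial growth, $q$ has no zero in the open unit disc. Kronecker's theorem gives the first claim.

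Since $H$ is semisimple, $\mathbb C$ has a finite $H$-equivariant resolution by modules $T_i\otimes A$. Put $\lambda=\sum(-1)^i[T_i]$, so that $\lambda\mathbf c=q$. Applying $\operatorname{Hom}_A(-,A)$ gives a complex of $H$-modules $A\otimes T_i^*$ whose total cohomology is a character $\delta$. Thus
$$\mathbf c(t)\lambda^*(t^{-1})=\pm t^jq(t)\,\delta .$$
The Gorenstein condition for $B$ gives
$$\mathbf c^*(t^{-1})\lambda^*(t^{-1})=q(t^{-1})=\pm t^kq(t).$$
Cancelling $\lambda^*(t^{-1})$ and comparing top terms yields $\mathbf c(t)=t^N\delta\,\mathbf c^*(t^{-1})$. ∎

We call the last assertion *duality*. It gives $\ell(\gamma)+\ell(\delta\gamma^{-1})=N$.

**Lemma 2.2** (Hopf's lemma). *For nonzero finite-dimensional subspaces $X,Y\subseteq A$, multiplication $\mathbb P(X)\times\mathbb P(Y)\to\mathbb P(XY)$ is a finite morphism. Hence $\dim XY\ge\dim X+\dim Y-1$, and the morphism is surjective if equality holds.*

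*Proof.* It is a morphism because $A$ is a domain. It is finite because the pullback of $\mathcal O(1)$ is ample. ∎

Let $\pi\subseteq V$ be a two-dimensional submodule. Throughout, $\pi^2$ denotes the product in $A$. It has dimension three or four.

Suppose $\dim\pi^2=3$. The kernel $\eta$ of $\pi\otimes\pi\to\pi^2$ is spanned by a tensor of rank two. So $T(\pi)/(\eta)$ is AS regular with Hilbert series $(1-t)^{-2}$. Since $\dim\pi^k\ge k+1$, it is isomorphic to the subalgebra $P$ generated by $\pi$. We say that $\pi$ *generates a plane $P$ with relation $\eta$*. In that case
$$(1-\pi t+\eta t^2)[P]=1. \tag{2.2}$$
By Lemma 2.2, every homogeneous element of $P_+$ is a product of elements of $\pi$.

### 2.2. An integrality argument

Let $M$ be a module over $R\in\{A,B\}$. A finite free resolution shows that $h_M/h_R$ is an integer Laurent polynomial. Its value at $1$ is the rank of $M$. Let $\nu_R(M)\in\mathbb Z$ be its derivative at $1$.

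The function $\nu_R$ is additive. On a free module it is the sum of the degrees of a basis. Hilbert series converge and are nonnegative on $(0,1)$, so $\nu_R\le0$ on modules of rank zero. Therefore
$$\nu_R(M')\ge\nu_R(M)\quad\text{if $M'\subseteq M$ have the same rank.} \tag{2.3}$$
For a nonzero right ideal $L$ of $A$, we have $\nu_B(L)=p(1)\nu_A(L)+p'(1)$.

Call $M$ *negligible* if $h_M/h_B$ vanishes to order at least two at $1$. Negligible modules are closed under shifts, subquotients and extensions. For nonzero right ideals $L'\subseteq L$ of $A$, the quotient $L/L'$ is negligible exactly when $\nu_A(L')=\nu_A(L)$.

**Lemma 2.3.** *Let $x,y\in V$ be linearly independent over $\mathbb C$. Then $A/(xA+yA)$ is negligible, and no two elements of $(xA\cap yA)_2$ are independent.*

*Proof.* We first show that a right ideal $L$ containing two independent elements $a,a'$ of degree $d$ has $\nu_A(L)\le d-1$.

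Let $1=c_1,c_2,\dots,c_m$ be a homogeneous basis of $A_B$, and let $D$ be the quotient division ring of $B$. The $ac_i$ form a basis of $A\otimes_BD$. Since $a'\notin aD$, we may exchange some $ac_i$ with $i>1$ for $a'$. This gives a free $B$-submodule $F\subseteq L$ of full rank with $\nu_B(F)<\nu_B(aA)$. By (2.3), $\nu_A(L)<\nu_A(aA)=d$. The claim follows because $\nu_A(L)$ is an integer.

Now $x,y$ belong to a basis of $A_B$, so they are independent. The claim and (2.3) give $\nu_A(xA+yA)=0$. By additivity, $\nu_A(xA\cap yA)=2$. Apply the claim again with $d=2$. ∎

**Lemma 2.4.** *If $\dim V=4$, then $\dim V^2\ge9$.*

*Proof.* Otherwise choose an eight-dimensional space $R$ of relations in $V\otimes V$. Let $U=\langle x,y\rangle$ be a two-dimensional subspace of $V$. A relation $x\otimes v+y\otimes v'$ is determined by $v$, and it gives $xv\in xA\cap yA$. By Lemma 2.3, $\dim R\cap(U\otimes V)\le1$.

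Let $\mathcal Q$ be the universal quotient bundle on $\operatorname{Gr}(2,V)$. The map $R\otimes\mathcal O\to\mathcal Q\otimes V$ of rank-eight bundles therefore has rank at least seven everywhere. The Thom–Porteous formula [Fu, Theorem 14.4] forces $c_2^2-c_1c_3=0$, where $c_i=c_i(\mathcal Q^{\oplus4})$.

Write $c(\mathcal Q)=1+\xi_1+\xi_2$, so that $\xi_1^4=2$ and $\xi_1^2\xi_2=\xi_2^2=1$. Then
$$c_2^2-c_1c_3=(6\xi_1^2+4\xi_2)^2-4\xi_1(4\xi_1^3+12\xi_1\xi_2)=136-80\ne0,$$
a contradiction. ∎

**Lemma 2.5.** *Suppose $\pi\subseteq V$ generates a plane $P$ with relation $\eta$.*

(a) *If $C$ is the regular $H$-module, then for every $W$,*
$$\omega(W)+\omega(\eta^{-1}\otimes W)=\omega(\pi^*\otimes W).$$

(b) *If $V=\pi\oplus\mathbb Cu_s$ for a character $s$, and $\pi u_s=u_s\pi$, then $P\cap u_sA=0$.*

*Proof.* (a) Consider the equivariant complex
$$0\to\eta\otimes A(-2)\to\pi\otimes A(-1)\to A\to0.$$
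Its first map is injective, and $A/\pi A$ is negligible by Lemma 2.3. Its Euler characteristic is $(1-t)^2h_A$, so its middle homology is negligible too.

Taking isotypic components shows that $(1-\pi t+\eta t^2)\mathbf c(t)$ vanishes to order two at $1$. Since $\mathbf c(1)$ is regular, $(2\eta-\pi)\mathbf c(1)=0$. Hence $(1-\pi+\eta)\mathbf c'(1)=0$. Now take the coefficient of a simple $W$.

(b) The element $u=u_s$ normalizes $V$ and $B_1$, so it is normal in $A$. For nonzero $x\in\pi$ and homogeneous $a\in A$, left multiplication by $x$ maps $A/(aA+uA)$ onto $(xA+uA)/(xaA+uA)$. By Lemma 2.3 and induction, $A/(aA+uA)$ is negligible whenever $a$ is a product of nonzero elements of $\pi$. Since $A/uA$ is not negligible, no such product lies in $uA$. ∎

**Lemma 2.6.** *Let $\ell(s)=1$. Then $f_s$ is irreducible: it is not a product of two homogeneous elements of $B_+$. For every character $\gamma$ occurring in $A$,*
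$$u_su_\gamma\doteq u_{s\gamma}\quad\text{or}\quad u_su_\gamma\doteq f_su_{s\gamma}.$$

*Proof.* Suppose $f_s\in cB$ with $c\in B$ homogeneous, and put $L=cA+u_sA$. Then $\nu_A(L)\in\{0,1\}$, so $A/L$ or $L/u_sA$ is negligible. Taking invariants, $B/cB$ or $cB/f_sB$ is negligible. Thus $\deg c=0$ or $\deg c=\deg f_s$.

Next write $u_su_\gamma=cu_{s\gamma}$. Then
$$f_su_{s\gamma}\in u_sA\cap A^{s\gamma}=cBu_{s\gamma}.$$
So $f_s\in cB$, and the first part applies. ∎

### 2.3. Counting generators

For a simple $W$, define the two-sided ideal
$$\mathfrak a_W=E(A^WA)=E(AA^{W^*})$$
of $B$. For a character, $\mathfrak a_\gamma=f_\gamma B$. Put $\mathfrak a=\sum_{W\ne1}\mathfrak a_W$ and $A^\circ=\bigoplus_{W\neq1}A^W$. Then $A^\circ A=A^\circ\oplus\mathfrak a=AA^\circ$, so $B/\mathfrak a$ is a quotient algebra of $A$.

Every word in $B_1$ and $V$ lies in $B$ or in $BVA$. Hence $A^\circ\subseteq BVA$, and
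$$\mathfrak a=\sum_{W\subseteq V}\mathfrak a_W. \tag{2.4}$$

**Lemma 2.7.** *Let $0=I_0\subseteq\dots\subseteq I_k=\mathfrak a$ be graded ideals of $B$. Suppose each $I_j/I_{j-1}$ is cyclic on each side, generated in degree $n_j>0$. Then $p$ divides $\prod(1-t^{n_j})$. If also $\mathfrak a=B_+$, then $h_B\prod(1-t^{n_j})$ is a polynomial.*

*Proof.* We follow the Hilbert–Serre argument. A homogeneous generator $g$ of $I_j/I_{j-1}$ is unique up to a scalar. It therefore generates on both sides and is normal in $B/I_{j-1}$.

On a $B/I_{j-1}$-module $M$, right multiplication by $g$ has kernel $K$ and cokernel $M/Mg$. Both are $B/I_j$-modules, and
$$(1-t^{n_j})h_M=h_{M/Mg}-t^{n_j}h_K.$$
Thus $h_B\prod(1-t^{n_j})$ is an integer combination of Hilbert series of $B/\mathfrak a$-modules. This proves the last claim. These modules are also $A$-modules, so the combination is a Laurent polynomial times $h_A=ph_B$. ∎

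In particular, **if $p=(1+t)^4$, there is no such chain with $k\le3$.**

To construct chains we use the following observation. If $\pi\subseteq V$ is simple and $A^\pi\subseteq\pi A$, then $\mathfrak a_\pi=E(\pi A^{\pi^*})$. If moreover $A^{\pi^*}=YB+Y'B$ for two copies $Y,Y'$ of $\pi^*$, then
$$\mathfrak a_\pi=E(\pi Y)B+E(\pi Y')B,\qquad \dim E(\pi Y),\ \dim E(\pi Y')\le1. \tag{2.5}$$

**Lemma 2.8.** *Let $\pi\subseteq V$ be simple. Let $\gamma\ne\gamma'$ be characters occurring in $A$ with $\pi\otimes\gamma\cong\pi\otimes\gamma'\cong W$. If $W$ has exactly two exponents, then*
$$\omega(W)\le2+\ell(\gamma)+\ell(\gamma').$$
*If equality holds, then $A^W=\pi u_\gamma B\oplus\pi u_{\gamma'}B$.*

*Proof.* The copies $\pi u_\gamma$ and $\pi u_{\gamma'}$ define two elements of $\operatorname{Hom}_H(W,A)$. A dependence between them would give $\theta\in GL(\pi)$ and nonzero $b,b'\in B$ with
$$xu_\gamma b=\theta(x)u_{\gamma'}b'\qquad(x\in\pi).$$
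Taking $x$ to be an eigenvector gives $u_\gamma b\doteq u_{\gamma'}b'$, which is impossible.

So the two elements are independent. Their ordered degrees therefore dominate the ordered exponents. If the sums agree, they generate a submodule with the same Hilbert series as $\operatorname{Hom}_H(W,A)$. ∎

## 3. Noncommutative Hopf algebras of dimension sixteen

Let $H$ be noncommutative of dimension sixteen, with a reflection action on $A$.

### 3.1. Fusion rules and first reductions

Kashina determined the possible Grothendieck rings [Ka, Theorem 1.3, Table 1, §§5–6]. They fall into two types.

**Type I.** Here $|\Gamma|=8$, and there are two simple modules $\pi,\pi'$ of dimension two. A subgroup $S\cong C_2^2$ of $\Gamma$ fixes both under tensor product on either side. The coset $S'=\Gamma\setminus S$ interchanges them. Writing $S,S'$ also for the sums of their elements, we have $\pi\otimes\pi^*=S$. Either both modules are self-dual and $\pi\otimes\pi=S$, or $\pi^*=\pi'$ and $\pi\otimes\pi=S'$.

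**Type II.** Here $\Gamma=\{1,\epsilon,\alpha,\beta\}\cong C_2^2$, and there are three simple modules $\rho,\pi,\pi'$ of dimension two. The ring is commutative, with
$$\epsilon\otimes\pi=\pi,\qquad \alpha\otimes\pi=\pi',\qquad \gamma\otimes\rho=\rho\quad(\gamma\in\Gamma),$$
$$\rho\otimes\rho=1+\epsilon+\alpha+\beta,\qquad \rho\otimes\pi=\pi+\pi',\qquad \pi\otimes\pi^*=1+\epsilon+\rho.$$
Either $\pi^*=\pi$, as for $D_{16}$, or $\pi^*=\pi'$, as for $SD_{16}$.

In both types, inner-faithfulness lets us assume $\pi\subseteq V$.

**The module $C$ is regular.** In a domain graded by a finite group, with $B$ in the identity component, all nonzero components have the same $B$-rank.

In type I, $\pi^2$ contains three members of a coset of $S$, so all of $S$ occurs in $A$. The isotypic sums for $S,S',\pi,\pi'$ grade $A$ by a group of order four. All four components are nonzero by inner-faithfulness. So each has rank four.

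In type II, $\pi^2$ contains a copy of $\rho$. The square of this copy contains three characters, so all of $\Gamma$ occurs. The $\mathbb Z/2$-graded domain $A^\Gamma\oplus A^\rho$ shows that $A^\rho$ has rank four. The $\mathbb Z/2$-grading of $A$ then shows that $A^\pi\oplus A^{\pi'}$ has rank eight. Multiplication by $u_\alpha$ embeds each summand in the other. In both types it follows that $C$ is regular.

**The polynomial $p$.** For $n>1$, the value $\Phi_n(1)$ is $q$ if $n$ is a power of a prime $q$, and is $1$ otherwise. Since $p(1)=16$, the polynomial $p$ has exactly four factors $\Phi_{2^k}$, and its other factors have value $1$ at $1$. Hence $N\ge4$. For $N\le7$ the possibilities are:

| $N$ | $p$ |
|---|---|
| 4 | $\Phi_2^4=1+4t+6t^2+4t^3+t^4$ |
| 5 | $\Phi_2^3\Phi_4=1+3t+4t^2+4t^3+3t^4+t^5$ |
| 6 | $\Phi_2^2\Phi_4^2=1+2t+3t^2+\cdots$, or $\Phi_2^4\Phi_6=1+3t+\cdots$ |
| 7 | $\Phi_2^3\Phi_4\Phi_6=1+2t+2t^2+3t^3+\cdots$, or $\Phi_2^3\Phi_8=1+3t+\cdots$, or $\Phi_2\Phi_4^3=1+t+\cdots$ |

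**If $N=4$, then $V$ is neither $2\pi$ nor $\pi+\pi'$.** Otherwise $V$ and $V\otimes V$ have no common constituent. Since $A_2\cong C_2\oplus(V\otimes B_1)\oplus B_2$, Lemma 2.4 gives
$$9\le\dim V^2\le6+\dim(V\otimes V)^H.$$
So $V=2\pi$ with $\pi$ self-dual. In type I this contradicts inner-faithfulness. In type II, duality puts two nontrivial characters in $C_2$. But $\epsilon$ is the only nontrivial character in $A_1\otimes V$, contradicting (2.1).

### 3.2. Type I

At least three members $\kappa_1,\kappa_2,\kappa_3$ of the coset $\pi\otimes\pi$ have length at most two. For $\gamma\in S$, the sets $\{\kappa_i\}$ and $\{\gamma\kappa_j^{-1}\}$ lie in the same four-element coset, so they meet. Hence $\ell\le4$ on $S$.

Some member of $S'$ has length at most two. This is clear if $\pi^*\ne\pi$. If $\pi^*=\pi$, inner-faithfulness puts either $\pi'$ or a member of $S'$ in $V$, and again the claim follows. Thus $N=\ell(\delta)\le6$.

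**The case $N=4$ is impossible.** By §3.1, $V=\pi+s_1+s_2$ for distinct characters $s_1,s_2$. By duality, the lengths of the characters are $0,1,1,2,2,3,3,4$, and $\omega(\pi)+\omega(\pi')=8$. Put
$$I=f_{s_1}B+f_{s_2}B,\qquad n_i=\deg f_{s_i}=1+\ell(s_i^{-1}).$$

*Step 1: $f_{s_j^{-1}}\in I$ for $j=1,2$.* By Lemma 2.6,
$$\ell(s_i\gamma)-\ell(\gamma)\in\{1,\,1-n_i\}.$$
Summing over $\gamma$ gives $n_i\mid8$. So $\gamma=s_j^{-1}$ has length one or three. The first case is immediate. In the second, $\ell(s_i^{-1}\gamma)$ is either $2$ or at least $4$, and the latter happens for at most one $i$. Thus $u_\gamma\in u_{s_i}A$ for some $i$, and $f_\gamma\in f_{s_i}B$.

*Step 2: choosing a pair in each coset.* By Lemma 2.6, if $s_is_j\ne1$ then $u_{s_is_j}\doteq u_{s_i}u_{s_j}$. Suppose both $s_i$ lie in $S$. Then $S'$ has only one member of length at most two. This forces $\pi^*=\pi$, contradicting inner-faithfulness. Up to renumbering, two possibilities remain.

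* $s_1\in S$ and $s_2\in S'$. Then $n_1=2$, so multiplication by $s_1$ changes length by $\pm1$. Hence $S$ has at most one element of length two, and $S'$ has such an element $w$. Choose the pairs $\{1,s_1\}$ and $\{s_2,w\}$.
* $s_1,s_2\in S'$. Some product $s_is_j$ is nontrivial. Choose the pairs $\{1,s_is_j\}$ and $\{s_1,s_2\}$.

In both cases the four lengths sum to four. Since $\omega(\pi)+\omega(\pi')=8$, equality holds in Lemma 2.8 for both pairs.

*Step 3: the contradiction.* We now have $A^\pi\subseteq\pi A$. Also (2.5) applies with $Y=\pi u_\gamma$ and $Y'=\pi u_{\gamma'}$ for one of the chosen pairs. Each pair has a member $\gamma$ with $u_\gamma\in Au_{s_j}$ for some $j$. For this member,
$$E(\pi Y)\subseteq Bf_{s_j^{-1}}\subseteq I.$$
By (2.4), $\mathfrak a/I$ is a cyclic right module. By symmetry, $\mathfrak a/\sum_jBf_{s_j^{-1}}$ is a cyclic left module, so $\mathfrak a/I$ is too. The chain $f_{s_1}B\subseteq I\subseteq\mathfrak a$ contradicts Lemma 2.7.

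**The case $N=5$.** Here $V=\pi+s$ for a character $s$. By duality, $C_2$ consists of two characters $w_1,w_2$ and one two-dimensional module. The characters of length at most two are $1,s,w_1,w_2$.

If $s\in S$, inner-faithfulness gives $\pi\otimes\pi=S'$. This coset would contain at most two of these characters, which is impossible. So $s\in S'$. Then $\pi\otimes\pi$ contains exactly three of them, and $\pi$ generates a plane $P$.

The module $\pi'$ occurs at most once in $A_2$, so $\pi u_s=u_s\pi$. Lemma 2.5(b) gives $P\cap u_sA=0$. In particular $s$ does not occur in $P$. Hence $\pi^2=1+w_1+w_2$ and $\pi^*=\pi$.

If $s^2\ne1$, then $s^2=w_i$ for some $i$. The element $u_s^2$ would span $(A^{w_i})_2\subseteq P$, which is impossible. We have shown:

> **(i)** $\pi^*=\pi$ and $V=\pi+s$, where $s\notin S$ and $s^2=1$. The algebra $A'=\bigoplus_ku_s^kP$ is an Ore extension of the plane $P$, and $p=[2]^2[4]$.

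**The case $N=6$.** Now $\delta\in S'$. Since $\ell\le4$ on $S$, duality gives $\ell\ge2$ on $S'$. If $\pi$ were self-dual, inner-faithfulness would give $\pi+\pi'\subseteq V$. But $\dim V\le3$ by the table. So $\pi\otimes\pi=S'$.

It follows that the elements of $S'\setminus\{\delta\}$ have length two, and those of $S\setminus\{1\}$ have length four. Thus $V=\pi$, and it generates a plane with relation $\delta$. Formula (2.2) gives
$$P_2=S'-\delta,\qquad P_3=2\pi',\qquad P_4=S+\delta^2.$$
A nontrivial member of $S$ occurs only once in $A_4$, so $\delta^2=1$. We have shown:

> **(ii)** $\pi^*\ne\pi$, and $V=\pi$ generates a plane with relation $\delta$, where $\delta\notin S$ and $\delta^2=1$. Moreover $p=[4]^2$.

Both (i) and (ii) give an involution outside $S$. Therefore **$\Gamma\not\cong C_4\times C_2$**.

### 3.3. Type II

By duality, the characters have lengths $0,a,b,N$, where $1\le a\le b$ and $a+b=N$. The smallest exponent $c$ of $\rho$ is at most two. The square of a copy of $\rho$ in degree $c$ contains two nontrivial characters. So $b\le2c\le4$ and $N\le8$.

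**The case $N=4$ is impossible.** Since $\dim V$ is even, $a=b=2$. By §3.1, $V=\pi+\rho$.

By Lemma 2.3, the kernel of $\pi\otimes A_1\to A_2$ contains no two independent elements. So it contains no two-dimensional simple module. The copy of $\pi$ in $\pi\otimes\rho$ therefore maps to a copy $Y\subseteq\pi\rho$ not contained in $\pi B_1$. Consequently $\pi$ has exponents $1,2$, and
$$A^\pi=\pi B\oplus YB.$$
By duality, $\delta\otimes\pi^*=\pi'$, with exponents $2,3$.

Since $\ell(\delta)=4$, the module $\rho$ generates a plane with relation $\delta$. Apply Lemma 2.5(a) to this plane, with $W=\pi$. It gives $3+\omega(\delta\otimes\pi)=8$. Hence $\delta\otimes\pi=\pi'$, so $\pi^*=\pi$.

Choose a character $\gamma$ of length two. The exponents of $\rho$ are $1,3$, so Lemma 2.8 gives $A^\rho=\rho B\oplus\rho u_\gamma B$. Put $I=f_\gamma B+\mathfrak a_\rho$. Since $E(\pi Y)\subseteq\mathfrak a_\rho$, formulas (2.4) and (2.5) give
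$$I=f_\gamma B+E(\rho^2)B,\qquad \mathfrak a=I+E(\pi^2)B.$$
The left-handed formulas hold by symmetry. The chain $f_\gamma B\subseteq I\subseteq\mathfrak a$ contradicts Lemma 2.7.

From now on $N\ge5$, so $b\ge3$ and $c=2$.

**The module $\pi$ generates a plane.** Suppose $\dim\pi^2=4$. Both characters in $\pi\otimes\pi$ then have length at most two. Since $b\ge3$, we get $\pi^*=\pi$ and $a=\ell(\epsilon)\le2$.

The table leaves two cases: $(a,b)=(1,4)$ with $V=\pi+\epsilon$, and $(a,b)=(2,4)$ with $V=\pi$. In both, $N=a+4$ and $\delta\ne\epsilon$.

Let $1,e$ be the exponents of $\pi$. By duality, those of $\pi'$ are $N-e,N-1$. The product of $\pi$ with a copy of $\rho$ in $A_2$ has dimension at least three, so it contains $\pi'$. Hence $N-e\le3$, that is, $e\ge a+1$. Equality therefore holds in Lemma 2.8, and
$$A^\pi=\pi B\oplus\pi u_\epsilon B.$$
By (2.4) and (2.5), $\mathfrak a=f_\epsilon B+E(\pi^2)B$, and similarly on the left. Lemma 2.7 gives $p\mid(1-t^{2a})(1-t^2)$. Since $p(1)\ne0$, this forces $N\le2a$, a contradiction.

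**The relation is $\epsilon$.** Let $\eta$ be the relation of the plane $P$ generated by $\pi$. Lemma 2.5(a), with $W=1$ and $W=\epsilon$, gives
$$\ell(\eta)=\omega(\pi^*)=\ell(\epsilon)+\ell(\eta\epsilon). \tag{3.1}$$
In particular $\eta\ne1$. Since $\pi\otimes\pi=\rho+\eta+\eta\epsilon$, formula (2.2) gives
$$P_2=\rho+\eta\epsilon,\qquad P_3=\pi+\pi',\qquad P_4=\rho+1+\alpha+\beta.$$
So $\ell(\alpha),\ell(\beta)\le4<N$, and $\delta=\epsilon$. By (3.1), $\ell(\eta)\ge N$. Hence $\eta=\epsilon$ and $\pi^*=\pi$. Label the characters so that $\ell(\alpha)=a$.

**Determining $N$.** If $N=5$, then $V=\pi+\alpha$. The four-dimensional module $C_2$ contains $\rho$, so $\pi'$ occurs at most once in $A_2$. Thus $\pi u_\alpha=u_\alpha\pi$. Lemma 2.5(b) now contradicts the occurrence of $\alpha$ in $P_4$.

So $N\ge6$. Then $a\ge2$, and $\dim V$ is even.

* If $N=6$, the table gives $V=\pi$ and $\dim C_2=3$. So $\alpha$ occurs in $C_2$ but not in $A_1\otimes\pi$, contradicting (2.1).
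* If $N=7$, the table gives $V=\pi$, $C_2=\rho$ and $\dim C_3=3$. So $C_3$ contains a character while $A_1\otimes\rho$ does not, again contradicting (2.1).

Hence $N=8$ and $a=b=4$. Modulo two, $p\equiv(1+t^4)^2\equiv(1+t)^8$. So every cyclotomic factor of $p$ is some $\Phi_{2^k}$. Since $p'(0)>0$, we get $p=\Phi_2^2\Phi_4\Phi_8$. We have shown:

> **(iii)** $\pi^*=\pi$, and $V=\pi$ generates a plane with relation $\epsilon$. Moreover $C_2=\rho$ and $p=[2][8]$.

In particular, **the fusion rules of $SD_{16}$ do not occur**.

### 3.4. Proof of Theorem B

In cases (i)–(iii), $A'$ is a plane or an Ore extension of a plane. So it is quadratic and AS regular. Put $B'=A'^H$.

In each case no constituent of $V$ occurs in $C_2$. Thus $B_1V\subseteq VB_1$, and $A=A'B$. Choose a graded $H$-submodule $\widetilde C\subseteq A'$ mapping isomorphically onto $C$. Then $A=\widetilde C\otimes B$.

We have $[A']=\mathbf b(t)/\prod(1-t^{d_i})$, where $\mathbf b$ is respectively
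$$\begin{aligned}
\text{(i)}\quad&(1+\pi t+(w_1+w_2)t^2+\pi t^3+w_1w_2t^4)(1+st),\\
\text{(ii)}\quad&1+\pi t+(S'-\delta)t^2+2\pi't^3+(S-1)t^4+\pi t^5+\delta t^6,\\
\text{(iii)}\quad&1+\pi t+\rho t^2+\pi't^3+(\alpha+\beta)t^4+\pi't^5+\rho t^6+\pi t^7+\epsilon t^8.
\end{aligned}$$
To check this, multiply on the left by $1-\pi t+\eta t^2$ and use (2.2). In case (i), $\eta=w_1w_2$ and $[A']=[P](1+st)/(1-t^2)$.

The trivial module occurs only in the constant term of $\mathbf b$. So $h_{B'}=\prod(1-t^{d_i})^{-1}$, and $h_{A'}=ph_{B'}$. The inclusion $\widetilde C\otimes B'\subseteq A'$ is therefore an equality. Thus $A'$ is free over $B'$, the ring $B'$ is AS regular, and $A'\otimes_{B'}B\cong A$. We also obtain $\mathbf c=\mathbf b$.

The three cases are distinguished by the type and by whether $\pi$ is self-dual. Kashina's table and the character tables of the groups give the stated lists. ∎

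## 4. Dual reflection groups

### 4.1. Two lemmas

Both lemmas hold for every reflection action.

**Lemma 4.1.** *A nonzero graded right ideal $L$ of $A$ that is free over $B$ is principal.*

*Proof.* For $i>0$ we have $\operatorname{Tor}_i^A(L,C)=\operatorname{Tor}_i^B(L,\mathbb C)=0$. Let $m$ be the projective dimension of $L$, which is finite. The functor $\operatorname{Tor}_m^A(L,-)$ is left exact, and $\mathbb C$ embeds in the finite-dimensional left module $C$. Hence
$$0\ne\operatorname{Tor}_m^A(L,\mathbb C)\subseteq\operatorname{Tor}_m^A(L,C).$$
So $m=0$, and $L$ is free of rank one. ∎

**Lemma 4.2.** *Nonzero homogeneous normal elements $f,g\in B$ satisfy $fg\doteq gf$.*

*Proof.* We may assume both have positive degree. Let $\mathcal G$ be the subgroup of $D^\times/\mathbb C^\times$ that they generate, where $D$ is the quotient division ring of $B$. It acts on $B$ by conjugation.

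Let $\mathcal P$ be the finite set of primes minimal over $fgB$. By the principal ideal theorem [MR, 4.1.11], these are exactly the height-one primes containing $fg$. Take $\mathfrak p\in\mathcal P$.

* If $f\in\mathfrak p$, then $f\mathfrak pf^{-1}$ is a height-one prime containing $f$, so it belongs to $\mathcal P$.
* If $f\notin\mathfrak p$, then $(f\mathfrak pf^{-1})(fB)\subseteq\mathfrak p$ forces $f\mathfrak pf^{-1}=\mathfrak p$.

The same holds for $g$. So $J=\bigcap\mathcal P$ is $\mathcal G$-stable.

Choose $n$ with $J^n\subseteq fgB\subseteq fB\cap gB$. Every $\mathcal G$-conjugate of $f$ or $g$ is then a left divisor of $(fg)^n$. By Lemma 2.2, there are only finitely many such divisors up to scalars; compare [BHL].

Thus the centre of $\mathcal G$ has finite index. By Schur's theorem, $[\mathcal G,\mathcal G]$ is finite. But $D^\times/\mathbb C^\times$ is torsion-free, because $\mathbb C$ is algebraically closed. Hence $\mathcal G$ is abelian. ∎

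### 4.2. Proof of Theorem C

Let $H=(\mathbb CG)^*$ have a reflection action. Then $\Gamma=G$ and $A=\bigoplus_{g\in G}Bu_g$. Let $s_1,\dots,s_r$ be the elements of length one, and put
$$x_i=u_{s_i},\qquad f_i=f_{s_i},\qquad d_i=\deg f_i\ge2.$$

In Steps 1–5, elements are taken up to nonzero scalars. Let $\mathcal M$ be the monoid generated by the $x_i$. Let $\mathcal N$ be the monoid of nonzero homogeneous normal elements of $B$. It is cancellative, and it is commutative by Lemma 4.2. Since $A$ is generated in degree one and $B_1x_i=x_iB_1$, every $u_g$ lies in $\mathcal M$.

For $x\in\mathcal M$, let $\bar x\in G$ be its $G$-degree, and write ${}^xb=xbx^{-1}$ for $b\in B$. Define $c_x:G\to\mathcal N$ by
$$xu_{\bar x^{-1}g}=c_x(g)u_g.$$
Then $xA=\bigoplus_gc_x(g)Bu_g$, so $c_x$ determines $x$. Also
$$c_{xy}(g)=c_x(g)\cdot{}^xc_y(\bar x^{-1}g). \tag{4.1}$$
By Lemma 2.6, $c_{x_i}(g)=f_i^{\varepsilon_i(g)}$ with $\varepsilon_i(g)\in\{0,1\}$. Note that $\varepsilon_i(1)=1$ and $\varepsilon_i(s_i)=0$.

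**Step 1: the $f_i$ are distinct.** Suppose $f_i=f_j$ with $i\ne j$. Then
$$x_iA+x_jA=\bigoplus_gf_i^{\min(\varepsilon_i(g),\varepsilon_j(g))}Bu_g$$
is free over $B$, hence principal by Lemma 4.1. But its lowest component has dimension two.

**Step 2: common multiples.** For $i\ne j$, put
$$L=\bigoplus_gf_i^{\varepsilon_i(g)}f_j^{\varepsilon_j(g)}Bu_g.$$
We claim that $L$ is a right ideal. It is a right $B$-module, so it suffices to check multiplication by each $x_k$.

Write $u_gx_k=cu_{gs_k}$. By the symmetric form of Lemma 2.6, $c$ is $1$ or irreducible. If $\varepsilon_i(g)=0$ and $\varepsilon_i(gs_k)=1$, then $u_gx_k\in x_iA$ gives $c\in f_iB$, so $c=f_i$. The same holds for $j$. By Step 1, this happens for at most one of $i,j$. Since $\mathcal N$ is commutative,
$$f_i^{\varepsilon_i(g)}f_j^{\varepsilon_j(g)}c\in f_i^{\varepsilon_i(gs_k)}f_j^{\varepsilon_j(gs_k)}B.$$
This proves the claim.

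By Lemma 4.1, $L=zA$. The generator $z$ spans the lowest component of $L$, so it is $G$-homogeneous. Comparing the degrees of $B$-bases gives $\nu_A(L)=\nu_A(x_iA)+\nu_A(x_jA)$. Hence $\deg z=2$.

Since $L\subseteq x_iA$, we have $z=x_iy$ with $y\in A_1$ $G$-homogeneous. The lowest degree in $L\cap A^{s_i}$ is $1$ or $1+d_j$, so $y\notin B$. Thus $z=x_ix_k$ for some $k$, and
$$c_z=c_{x_i}c_{x_j}. \tag{4.2}$$
Evaluating (4.1) and (4.2) at $g=1$ gives ${}^{x_i}f_k=f_j$.

**Step 3: conjugation permutes the $f_i$.** Write $f_i=x_iu_{s_i^{-1}}=x_ix_ky$ with $y\in\mathcal M$. The function $c_{f_i}$ is constantly $f_i$. Formula (4.1) at $g=s_i$ shows that ${}^{x_i}f_k$ divides $f_i$. By irreducibility, they are equal.

Together with Step 2, this shows that conjugation by $x_i$ permutes $\{f_1,\dots,f_r\}$. We obtain a homomorphism $\sigma:\mathcal M\to\Pi$ with ${}^xf_i=f_{\sigma_x(i)}$. Since $x=c_x(\bar x)u_{\bar x}$ and $\mathcal N$ is commutative, $\sigma_x$ depends only on $\bar x$.

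**Step 4: coordinates on $\mathcal M$.** Define $\tau_i(x)=x\,x_{\sigma_x^{-1}(i)}$. Then
$$y\,\tau_i(x)=\tau_{\sigma_y(i)}(yx).$$
Step 2 is symmetric in $i,j$ and gives $\tau_j\tau_i(1)=z=\tau_i\tau_j(1)$. Hence the $\tau_i$ commute. We obtain a surjection
$$v:\mathbb N^r\to\mathcal M,\qquad v(a)=\tau_1^{a_1}\cdots\tau_r^{a_r}(1),$$
satisfying
$$v(a)v(b)=v(a+\sigma_{v(a)}b). \tag{4.3}$$

Write $f_i=v(a)$. If $a_j>0$, then $f_i\in x_jA\cap B=f_jB$. Irreducibility and Step 1 force $j=i$. Thus
$$v(d_ie_i)=f_i,\qquad v(a+d_ie_i)=f_iv(a)\quad(a\in\mathbb N^r). \tag{4.4}$$
The $\tau_i$ therefore induce a transitive action of $T=\prod\mathbb Z/d_i$ on the set $G$.

**Step 5: this action is free.** For $i\ne j$, formulas (4.1) and (4.2) give
$$c_{\tau_i\tau_jx}\,c_x=c_{\tau_ix}\,c_{\tau_jx}.$$
By induction, $c_{v(a)}=\prod_ic_{v(a_ie_i)}$.

For $1\le k\le d_i$, the function $c_{v(ke_i)}$ is divisible by $c_{x_i}$ and divides the constant function $f_i$. So its values lie in $\{1,f_i\}$, and its value at $1\in G$ is $f_i$.

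Suppose $v(a)\in B$ with $0\le a_i<d_i$ for all $i$. Then $c_{v(a)}$ is constant. Comparing degrees, every factor with $a_i>0$ must be constantly $f_i$. This would give $v(a_ie_i)=f_i$, hence $a_i=d_i$. So $a=0$.

Thus $a\mapsto\overline{v(a)}$ is a bijection $T\to G$. By (4.3), it identifies left multiplication in $G$ with maps $b\mapsto a+\sigma b$. This embeds $G$ in $T\rtimes\Pi$ as a simply transitive subgroup. By (4.4), the $u_g$ are exactly the $v(a)$ with $0\le a_i<d_i$. Hence $p=\prod[d_i]$.

**The converse in (1).** This is the construction of [Cr2, De], allowing unequal $d_i$. A monoid generated by $x_1,\dots,x_r$ is *of I-type* if it admits a bijection $v$ from $\mathbb N^r$ with $v(0)=1$ and
$$\{v(a+e_i)\}_i=\{v(a)x_i\}_i\qquad(a\in\mathbb N^r).$$
Such monoids are precisely the structure monoids of finite nondegenerate involutive solutions of the Yang–Baxter equation, and they have $\binom r2$ quadratic defining relations. Their monoid algebras are noetherian AS regular domains. See [GV, §1], and [Ru, Theorem 2] for nondegeneracy.

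Given a simply transitive $G\le T\rtimes\Pi$, its preimage in $\mathbb Z^r\rtimes\Pi$ acts simply transitively on $\mathbb Z^r$. The elements sending $0$ into $\mathbb N^r$ form a monoid of I-type that maps onto $G$. Its monoid algebra is $G$-graded. The identity component is the polynomial ring on the translations by $d_ie_i$. So $G$ is a dual reflection group.

**Proof of (2).** Suppose $B_1=0$. Then $B_+=E(VA)=\sum f_iB=\mathfrak a$. By Lemma 2.7,
$$h_B\prod(1-t^{d_i})=(1-t)^rh_A$$
is a polynomial. So the polynomial $1/h_A$ divides $(1-t)^r$. Since $\dim A_1=r$, we get $h_A=(1-t)^{-r}$.

Representatives of the $v(a)$ span $A$, so they form a basis. Hence $v$ is bijective, $\mathcal M$ is of I-type, and $A$ is a twisted monoid algebra of $\mathcal M$. By (4.4) and Step 5, the ordered monomials in the $f_i$ form a basis of $B$. By Lemma 4.2, $B$ is a skew polynomial ring. ∎

## 5. Proofs of Theorem A and Corollary D

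### Theorem A for noncommutative $H$

The algebras with $\Gamma\cong C_4\times C_2$ are #3, 4, 7, 8, 9, 10, 11 [Ka, Table 1], together with the group algebras of $M_{16}$, $C_4\rtimes C_4$ and $C_2^2\rtimes C_4$. Those with the fusion rules of $SD_{16}$ are #13 and $\mathbb CSD_{16}$. Section 3 excludes all of them.

Reflection actions of Kashina's other eight algebras are given in [FKMW]. The groups $D_8\times C_2$, $G(4,2,2)$ and $D_{16}$ are complex reflection groups. The standard action of $Q_{4n}$ on $\mathbb C_{-1}[x,y]$ has invariant ring $\mathbb C[xy,\,x^{2n}+y^{2n}]$ for $n=2,4$; see [KKZ2]. This covers $Q_{16}$. Adjoining a central variable negated by $C_2$ covers $Q_8\times C_2$.

### Theorem A for commutative $H$

Apply Theorem C with $\prod d_i=16$. Taking $G=T$ gives every abelian group. A nonabelian $G$ requires $(d_i)=(4,4)$, $(2,2,4)$ or $(2,2,2,2)$.

In the first two cases, $\Pi=\{1,\sigma\}$ with $\sigma=(12)$. The translations in $G$ form a $\sigma$-stable subgroup of index two in $T$. So
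$$G=\{(a,\sigma^{\chi(a)}):a\in T\}$$
for a nonzero $\sigma$-invariant homomorphism $\chi:T\to\mathbb Z/2$. There are four possibilities.

| $(d_i)$ | $\chi$ | $G$ |
|---|---|---|
| $(4,4)$ | $a_1+a_2$ | $M_{16}$ |
| $(2,2,4)$ | $a_1+a_2$ | $C_4\times C_4$ |
| $(2,2,4)$ | $a_3$ | $C_2^2\rtimes C_4$ |
| $(2,2,4)$ | $a_1+a_2+a_3$ | $C_4\rtimes C_4$ |

For $(2,2,2,2)$, the same construction with $\chi=a_3$ gives $D_8\times C_2$. In general, this case asks for a group of sixteen signed $4\times4$ permutation matrices acting freely on $\{\pm1\}^4$. The action is free exactly when no involution fixes a vertex. Equivalently, every involution must have a diagonal entry $-1$.

Let $\zeta=e^{2\pi i/8}$, and use the basis $1,\zeta,\zeta^2,\zeta^3$ of $\mathbb Z[\zeta]$. Multiplication by $\zeta$ and the automorphism $\zeta\mapsto\zeta^3$ generate $SD_{16}$. Its involutions are $-1$ and the conjugates of that automorphism, which negates $\zeta^2$. So $SD_{16}$ occurs, as found in [GKMV].

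Neither $Q_8\times C_2$ nor $Q_{16}$ has a faithful rational representation of dimension four, so neither occurs.

For $D_{16}$ and $G(4,2,2)$, such a representation is the sum of two Galois-conjugate irreducibles. It is therefore irreducible over $\mathbb Q$, and the group is transitive on the four coordinate axes. The stabilizer of an axis has order four and contains $-1$. Every involution must be conjugate into it. Each noncentral involution $g$ is conjugate to $-g$, so there could be only one class of noncentral involutions. But $D_{16}$ has two such classes and $G(4,2,2)$ has three. This completes the proof of Theorem A. ∎

### Corollary D

Write $A=\widetilde C\otimes B$, with $\widetilde C$ a graded $H$-submodule. Then
$$B_+=E(A_1A)=B_1B+E(V\widetilde C)B.$$
The space $E(V\widetilde C)$ is a quotient of $(V\otimes C)^H$. So $B$ is generated by $B_1$ together with one element of degree $e+1$ for each exponent $e$ of each constituent of $V^*$.

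For commutative $H$, these degrees are $1+\ell(s_i^{-1})=d_i$. For noncommutative $H$ of dimension sixteen, the formulas in §3.4 give $(2,2,4)$, $(4,4)$ or $(2,8)$. In every case their product is $\dim H$. A minimal generating set can be extracted from these generators, and its degrees do not depend on the choice. Their product therefore divides $\dim H$. ∎
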